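\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\title[The exact threshold for chaos in debt dynamics]{The exact threshold for deterministic chaos in government debt dynamics with lagged primary balance rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how strongly a government must react to its debt before the debt-to-GDP ratio can become chaotic. The primary surplus is a nondecreasing function of the debt ratio observed $d$ periods earlier, and $R<1+1/d$ is the largest marginal interest-growth factor. The critical slope of the rule is $\kappa=\sin\omega/\sin d\omega$, where $\omega$ is the first positive root of $\sin(d+1)\omega=R\sin d\omega$. Below $\kappa$ every bounded debt path converges. At $\kappa$ the topological entropy is zero. Above $\kappa$ there are smooth rules, with arbitrarily small movements of the primary balance, whose return map on an open set of initial conditions is exactly the logistic map. The threshold is exact for every lag if the interest rate is constant. For $d\ge3$ it is also exact for every debt-dependent rate whose marginal cost is at least the growth rate.
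\end{abstract}

\section{Introduction}

Lindgren \cite{L} showed that a quadratic primary balance rule and a linear yield schedule turn the debt equation into the logistic map, so that a mechanical fiscal policy can make debt unpredictable. The policy in that example is extreme. In the fully chaotic case the budget swings between a deficit of 55 and a surplus of 110 per cent of GDP. The rule also lowers the surplus as debt rises from low levels, contrary to the positive response estimated by Bohn \cite{Bo}. Later studies found complex dynamics in particular models that add monetary policy \cite{Ba,Bar}. Here we keep the plain debt equation, add an implementation lag, and find the exact boundary of chaos over all monotone rules.

With a constant interest rate the model has the form of Clark's delay equation \cite{C}, whose linear stability bound $\kappa$ is classical \cite{LM,K}. The best global conditions known to us, those of Nenya, Tkachenko and Trofimchuk \cite{NTT}, require $R\le1$. They are sharp for a larger, nonautonomous class and stop short of $\kappa$: for $R=1$ and long lags they reach about $3/(2d)$, while $\kappa\sim\pi/(2d)$. In control theory, the assertion that nonlinear stability persists up to the linear bound is the Kalman conjecture. It holds in continuous time for a class of delayed plants that are stable or contain an integrator \cite{Z}, but it fails in discrete time already in order two \cite{H}.

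We prove convergence up to $\kappa$ in discrete time. The result includes the unstable case $R>1$ and allows a second nonlinearity coming from the yield. We also show that chaos is possible immediately above $\kappa$, although monotone delayed feedback excludes it in continuous time \cite{MS}. To our knowledge both statements are new. The convergence proof uses the multiplier method of \cite{WB,ZF}, and the contribution lies in multipliers that are exact for all lags. The construction of chaos borrows two ideas: interpolating a sampled sinusoid by a monotone function \cite{SC}, and using flat pieces of the feedback to reduce a delay equation to an interval map \cite{HW}.

\section{The Model}

Let $b_t$ be the debt ratio, $p_t$ the primary deficit, $g$ the growth rate and $i(b)$ the interest rate. The budget identity is
\[
b_{t+1}=p_t+D(b_t),\qquad D(b)=\frac{1+i(b)}{1+g}\,b .
\]
We take $D$ to be smooth on a closed interval $I$ of debt levels. A \emph{rule} is a nondecreasing Lipschitz function $f:\mathbb R\to\mathbb R$, and its \emph{gain} is its Lipschitz constant. The government sets $p_t=-f(b_{t-d})$, so that
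\begin{equation}\label{model}
b_{t+1}=D(b_t)-f(b_{t-d}).
\end{equation}
Let $\Phi$ be the induced map on states $(b_{t-d},\dots,b_t)$. We call the rule \emph{chaotic} if $\Phi$ has positive topological entropy on some compact forward-invariant subset of $I^{d+1}$.

Without a lag, chaos needs a very large gain. A chaotic interval map has a cycle of period two, so some chord of $D-f$ has slope $-1$. The gain is then at least $1+\inf D'$, which is about $2$. In the fully chaotic example of \cite{L} the slope reaches $5.2$.

From now on $d\ge1$ and $n=d+1$. Let $0<R<1+1/d$. The ratio $\sin n\theta/\sin d\theta$ decreases from $1+1/d$ to $0$ on $(0,\pi/n)$. Hence there is a unique $\omega$ in that interval for which we can write
\[
R=\frac{\sin n\omega}{\sin d\omega},\qquad \kappa=\kappa_d(R):=\frac{\sin\omega}{\sin d\omega}.
\]
The polynomial $L(z)=z^d(R-z)$ satisfies $L(e^{\ii\omega})=\kappa$. Thus $\kappa^2=1+R^2-2R\cos\omega$, and in particular $\kappa>|R-1|$. Also $d\kappa\ge1$, and $\kappa$ is nondecreasing in $\omega$. It follows that
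\begin{equation}\label{size}
\omega\le\frac{\pi}{2d+1},\qquad \kappa\le2\sin\frac{\pi}{4d+2}\qquad\text{if } R\ge1,
\end{equation}
with equality at $R=1$. By \cite{K}, all roots of $L(z)=c$ lie in the open unit disc when $\max(0,R-1)<c<\kappa$, and no $c>0$ has this property if $R\ge1+1/d$. So we are considering exactly the lags at which some linear rule can stabilize debt.

\begin{theorem}\label{main}
Let $R=\sup_I D'<1+1/d$ and $\kappa=\kappa_d(R)$. Assume one of the following:
\begin{itemize}
\item[(A)] $D'\equiv R>0$ on $I$, and $d\ge1$;
\item[(B)] $D'\ge1$ on $I$, and $d\ge3$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] Under a rule of gain $k<\kappa$, every bounded path in $I$ converges.
\item[(ii)] No rule of gain $k=\kappa$ is chaotic.
\item[(iii)] For every $k>\kappa$, some smooth rule of gain at most $k$ is chaotic.
\end{itemize}
\end{theorem}

The calibration of \cite{L} is $i(b)=0.1b$, $g=0$ and $I=[0,1]$. It has $1\le D'\le R=1.2$, so (B) applies for $d=3$ and $d=4$. The thresholds are about $0.37$ and $0.27$.

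\section{Debt dynamics with $k<\kappa$}

Put $r=R-1$, $u_t=f(b_t)$ and $\varphi_t=Rb_t-D(b_t)$. Let $z$ act on sequences as the forward shift. Then \eqref{model} reads
\begin{equation}\label{lin}
u=Lb-z^d\varphi .
\end{equation}
In case (A) we absorb a constant into $f$ and take $\varphi=0$. In case (B) we may assume $r>0$, since otherwise (A) applies. On the unit circle we write
\[
z=e^{\ii\theta},\qquad C=\cot(\theta/2),\qquad s=\cos\omega-\cos\theta .
\]
By symmetry it suffices to check inequalities for $0\le\theta\le\pi$.

The first lemma is the standard multiplier inequality \cite{WB,ZF}.

\begin{lemma}\label{mono}
Let $(b_t)$ be bounded, and let $v_t=V(b_t)$ and $w_t=W(b_t)$ with $V,W$ nondecreasing and Lipschitz. For $|\beta|\le\alpha$, let $M$ be the operator with symbol $(1-\cos\theta)(\alpha+\ii\beta C)$. Then $\sum_{t=1}^Tv_t(Mw)_t$ is bounded below uniformly in $T$.
\end{lemma}

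\begin{proof}
We have $M=\frac{\alpha-\beta}2(1-z)+\frac{\alpha+\beta}2(1-z^{-1})$. With $P(b)=\int^bV\,dW$, monotonicity gives $v_t(w_t-w_{t\pm1})\ge P(b_t)-P(b_{t\pm1})$. The right side telescopes.
\end{proof}

We shall test positivity as follows. Put $\sigma_j=\sin j\omega/\sin\omega$. For a cosine polynomial $G=\sum_{m=0}^ng_m\cos m\theta$, define
\[
c_j(G)=\sum_{m>j}g_m\sigma_{m-j}\qquad(1\le j\le d).
\]
The recurrence $\sigma_{j+1}+\sigma_{j-1}=2\sigma_j\cos\omega$ gives
\[
\cos m\omega-\cos m\theta=s\Big(\sigma_m+2\sum_{j=1}^{m-1}\sigma_{m-j}\cos j\theta\Big).
\]
If $G$ has a double zero at $\omega$, it follows that
\begin{equation}\label{quot}
G=2s\sum_{j=1}^dc_j(G)(\cos j\omega-\cos j\theta).
\end{equation}
Each product $s(\cos j\omega-\cos j\theta)$ is nonnegative for $0\le\theta\le\min(\pi,2\pi/d-\omega)$. So if all $c_j(G)$ are positive, then $G\ge2c_1(G)s^2$ on that range.

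Now define
\[
\tau=\frac{\sin n\omega}{d\kappa-\cos n\omega},\qquad A=\tau\tan\frac\omega2,\qquad \rho=\tan\frac\omega2\cot\frac{d\omega}2 .
\]
Since $d\kappa\ge1$, we have $0<\tau\le\cot(n\omega/2)$. Hence $0<A<\rho\le1/d$.

\begin{lemma}\label{H}
The cosine polynomial $H=\Re\big[(1+\ii AC)\bar L(L-\kappa)\big]$ has a double zero at $\omega$, and $H\ge cs^2$ for some $c>0$. Moreover,
\begin{equation}\label{cH}
c_j(H)=\kappa^2\Big[(1+A)\sigma_j+2A\sum_{l=j+1}^d\sigma_l\Big].
\end{equation}
\end{lemma}

\begin{proof}
At $\theta=\omega$ we have $L=\kappa$, $AC=\tau$ and $dL/d\theta=\sin n\omega+\ii(d\kappa-\cos n\omega)$. Thus $H(\omega)=H'(\omega)=0$.

Using $\kappa\sigma_d=1$ and $\kappa\sigma_n=R$, a comparison of coefficients gives
\[
\bar L(L-\kappa)=2s\Big(R-\kappa^2\sum_{j=1}^d\sigma_jz^{-j}\Big).
\]
Therefore $H=2s\big(R-\kappa^2\sum_j\sigma_j(\cos j\theta+AC\sin j\theta)\big)$. The identity
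\[
C\sin j\theta=1+2\cos\theta+\dots+2\cos(j-1)\theta+\cos j\theta
\]
yields \eqref{cH}. These coefficients are positive, so $H\ge2c_1(H)s^2$ on $[0,\pi/d]$. This settles $d=1$.

Let $d\ge2$ and $\eta=\pi/n$. It remains to show $H>0$ on $[\eta,\pi]$. Directly from the definition,
\begin{equation}\label{circle}
H\ge|L|\big(|L|-\kappa\sqrt{1+A^2C^2}\big),\qquad |L|^2=\kappa^2+2Rs .
\end{equation}
So it suffices to prove $\kappa^2A^2C^2<2Rs$. We bound $\kappa A$ in two ways. First,
\[
\kappa A=\frac{R(1-\cos\omega)}{d\kappa-\cos n\omega}\le R\,\frac{\sin^2(\omega/2)}{\sin^2(n\omega/2)}\le R\sin^2\frac\eta2,
\]
because the middle expression increases with $\omega$ on $(0,\eta]$ for fixed $R$.

Second, $\kappa A\le\frac32(\cos\omega-\cos\eta)$. If $\omega\le\eta/2$, this follows from $R<3/2$ and
\[
\sin^2\frac\eta2\le2\sin\frac{3\eta}4\sin\frac\eta4=\cos\frac\eta2-\cos\eta .
\]
If $\omega\ge\eta/2$, then $\cos n\omega\le0$, and
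\[
\kappa A\le\frac1d\tan\frac\omega2\sin n\omega\le\frac nd(\eta-\omega)\sin\omega\le\frac32(\cos\omega-\cos\eta).
\]
Multiplying the two bounds gives $\kappa^2A^2C^2\le\frac32R(\cos\omega-\cos\eta)<2Rs$ for $\theta\ge\eta$.
\end{proof}

In case (A) we use the form
\[
Q=\Re\big[\bar u(1+\ii AC)(\kappa x-u)\big]=-H|x|^2,\qquad u=Lx,\quad x\in\mathbb C .
\]
A debt-dependent interest rate requires two more terms.

\begin{lemma}\label{B}
Let $d\ge3$ and $1<R<1+1/d$. There are numbers $0\le\beta\le\alpha$ and $\nu\ge0$ with the following property. For $(x,\varphi)\in\mathbb C^2$ and $u=Lx-z^d\varphi$, the form
\[
Q=\Re\Big[\bar u(1+\ii AC)(\kappa x-u)+\bar\varphi(\alpha+\ii\beta C)\Big(x-\frac\varphi r\Big)+\nu\bar\varphi(1-\ii C)(\kappa x-u)\Big]
\]
has coefficients continuous in $\theta$ and satisfies $Q\le-cs^2|x|^2$ for some $c>0$. It vanishes only if $\varphi=sx=0$.
\end{lemma}

\begin{proof}
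\emph{Step 1: the weights.} Put $h=d+\frac12$. Then
\[
R+1=\kappa\,\frac{\sin h\omega}{\sin(\omega/2)},\qquad \frac r{R+1}=\tan\frac\omega2\cot h\omega<\rho .
\]
Define $\ell$ by $A=\ell\rho+(1-\ell)r/(R+1)$. Since $A<\rho$, we have $\ell<1$. Set
\[
\lambda=\kappa\ell,\quad \nu=\frac{\kappa(1-\ell)}{R+1},\quad \alpha=\lambda-\kappa\nu,\quad\beta=\lambda\rho+\kappa\nu,\quad\mu=\frac\alpha r .
\]
Substituting $\tau=\ell\cot(d\omega/2)+(1-\ell)\cot h\omega$, one finds
\[
\alpha=\kappa(\tau\sin d\omega-\cos d\omega),\qquad\beta=\kappa\tan\frac\omega2\,(\sin d\omega+\tau\cos d\omega)>0 .
\]
(Both sides are affine in $\ell$ and agree at $\ell=0,1$.) With $q=1/(d\kappa)$, the definition of $\tau$ now gives
\[
d\alpha=\frac{\cos\omega-d\sin\omega\cot d\omega}{1-q\cos n\omega},\qquad
d(\alpha-\beta)=\frac{\cos\frac{3\omega}2-d\kappa\cos(d-\frac12)\omega}{(1-q\cos n\omega)\cos\frac\omega2}.
\]

The number $q\cos j\omega$ is the mean of $\cos(l+j)\omega$ over $l=1-d,3-d,\dots,d-1$. The mean of $(l+j)^2$ is $j^2+(d^2-1)/3$. For $j=3/2$ this is at most $(d-\frac12)^2$, because $d\ge3$. Since $\cos\sqrt y$ is convex and decreasing on $[0,\pi^2]$, Jensen's inequality gives $q\cos\frac{3\omega}2\ge\cos(d-\frac12)\omega$. Hence $\beta\le\alpha$.

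For $j=n$ the same means give $1-q\cos n\omega\le n(2d+1)\omega^2/3$. The series $1-y\cot y=y^2/3+\cdots$ has positive coefficients, so the numerator of $d\alpha$ is at least $(d^2-1)\omega\sin\omega/3$. As $\omega<\pi/7$, we obtain
\begin{equation}\label{alpha}
\mu>d\alpha\ge\frac{d-1}{2d+1}\,\frac{\sin\omega}\omega>\frac15 .
\end{equation}
In particular $0<\ell<1$.

\emph{Step 2: reduction to one function.} Substitute $\varphi=(R-z)x-z^{-d}u$ and use $(1-z)(1+\ii C)=2$. This gives
\[
Q=-U|u|^2-X|x|^2+\Re(\bar uZx)-\mu|\varphi|^2,
\]
where
\begin{gather*}
U=1-\nu\Lambda,\qquad\Lambda=\frac{\sin h\theta}{\sin(\theta/2)},\qquad Z=\lambda(1-z^d)(1+\ii\rho C),\\
X=X_0-X_1(1-\cos\theta)=\lambda\kappa-X_1s,\\
X_0=\lambda(2\rho-r),\qquad X_1=\lambda(1+\rho)=\alpha+\beta\le2\alpha .
\end{gather*}
All coefficients are trigonometric polynomials. Setting $\varphi=0$ shows that $H=U|L|^2+X-\Re(\bar LZ)$. With $\xi=z^d\varphi$ and $K=2UL-Z$ we therefore have
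\begin{equation}\label{Qxi}
Q=-H|x|^2+\Re(\bar\xi Kx)-(U+\mu)|\xi|^2 .
\end{equation}
The determinant of this form is
\[
F:=H(U+\mu)-\tfrac14|K|^2=\mu H+UX-Y,
\]
where $Y=\frac14|Z|^2=\lambda^2(1+\rho^2C^2)\sin^2(d\theta/2)$. At $\theta=\omega$ we have $U=\ell$ and $Z=2\lambda$, so $K=0$. Thus $F$ has a double zero at $\omega$.

It suffices to prove $F\ge c's^2$ with $c'>0$. Indeed, $U+\mu$ is then positive everywhere, and completing the square in \eqref{Qxi} gives the lemma.

\emph{Step 3: the range $\theta\le3\pi/(2d)$.} By \eqref{size} and \eqref{quot}, it is enough to show that $c_j(F)>0$. Put $p=d-j$. We use the expansions
\begin{gather*}
\Lambda=1+2\sum_{m=1}^d\cos m\theta,\qquad(1-\cos\theta)\Lambda=\cos d\theta-\cos n\theta,\\
\frac{\sin^2(d\theta/2)}{\sin^2(\theta/2)}=d+2\sum_{m=1}^d(d-m)\cos m\theta,
\end{gather*}
together with $\sum_{l=1}^p(p-l)\sigma_l=(p-\sigma_p)/(4\sin^2\frac\omega2)$. They give
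\begin{align*}
c_j(UX)&=-2\nu X_0\sum_{l=1}^p\sigma_l-\nu X_1(\sigma_{p+1}-\sigma_p),\\
c_j(-Y)&=\lambda^2\Big[\frac{1-\rho^2}2\sigma_p-2\rho^2\sum_{l=1}^p(p-l)\sigma_l\Big]=\frac{\lambda^2(\sigma_p-p\rho\sigma_d)}{2\sin^2(d\omega/2)} .
\end{align*}
The last expression is nonnegative, because $\sigma_p\ge p\sigma_d/d$ and $\rho\le1/d$.

Since $d\omega<\pi/2$, we have $1=\sigma_1\le\dots\le\sigma_d$ and $\sigma_{p+1}-\sigma_p\le1$. Comparing with \eqref{cH}, we see that $c_j(F)>0$ will follow from
\[
\nu X_1<\mu\kappa^2\qquad\text{and}\qquad\nu X_0\le\mu A\kappa^2 .
\]
The first holds because $\nu X_1/\kappa^2=\ell(1-\ell)(1+\rho)/(R+1)\le1/6<\mu$. For the second put $y=r/\rho$, so that $\mu\ge d\alpha/y>1/(5y)$. By the arithmetic-geometric mean inequality and $\ell(1-\ell)\le1/4$,
\begin{align*}
(R+1)\mu A&\ge\frac\rho5\Big(\frac{2\ell}y+1-\ell\Big)\ge\frac{4\rho}5\sqrt{\frac2y}\;\ell(1-\ell)\\
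&\ge\rho(2-y)\ell(1-\ell)=\frac{(R+1)\nu X_0}{\kappa^2}.
\end{align*}
The last inequality uses $(2-y)\sqrt y\le\frac43\sqrt{2/3}<\frac45\sqrt2$.

\emph{Step 4: the range $3\pi/(2d)\le\theta\le\pi$.} Here $A^2C^2\le\rho^2C^2\le16/(9\pi^2)<0.19$. Also $|L|\ge2\sin\frac{3\pi}{4d}$, while $\kappa\le2\sin\frac\pi{4d}$ by \eqref{size}. Thus $|L|\ge(1+\sqrt3)\kappa$, and \eqref{circle} gives $H\ge\frac35|L|^2\ge\frac35(\kappa^2+2s)$. Using \eqref{alpha}, $d\kappa\ge1$ and $d\ge3$, we get
\[
\mu H\ge\alpha(0.6\kappa+3.6s).
\]
Next, $|\Lambda|\le d$ and $d\kappa\le\pi/2$ give $|\nu\Lambda|\le\frac\pi4(1-\ell)$. Hence $\ell\le U\le1+\pi/4<1.8$, and
\[
UX\ge\lambda^2-3.6\alpha s,\qquad Y\le1.19\lambda^2 .
\]
Finally $\lambda\le\kappa$ and $\lambda\le2\alpha$. Therefore $F\ge0.6\alpha\kappa-0.19\lambda^2\ge0.22\alpha\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume $k>0$. Put $\varepsilon=\kappa/k-1$, so that $\kappa b-(1+\varepsilon)f(b)$ is nondecreasing. Apply Lemma \ref{mono} to the pair $(u,\kappa b-u-\varepsilon u)$ with weights $(1,A)$. In case (B), apply it also to $(\varphi,b-\varphi/r)$ with weights $(\alpha,\beta)$, and to $(\varphi,\kappa b-u)$ with weights $(\nu,-\nu)$. These are nondecreasing functions of $b$, because $1\le D'\le R$.

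Add the resulting inequalities. Truncate $b$ and $\varphi$ to $0\le t\le T$, and define the truncated $u$ by \eqref{lin}. This changes only a bounded number of bounded terms. With $\hat b(\theta)=\sum_{t=0}^Tb_te^{-\ii t\theta}$ and similar notation for $\varphi$ and $u$, Parseval's identity gives
\begin{equation}\label{pars}
\int_{-\pi}^\pi(1-\cos\theta)\big[\varepsilon|\hat u|^2-Q(\hat b,\hat\varphi)\big]\,d\theta\le\text{const},
\end{equation}
uniformly in $T$.

By Lemmas \ref{H} and \ref{B}, $Q$ vanishes at a nonzero vector only if $\varphi=0$ and $\theta=\pm\omega$. In that case $|u|=\kappa|x|\ne0$. So $\varepsilon|u|^2-Q$ is positive definite for every $\theta$, and uniformly so by compactness. Now \eqref{pars} yields $\sum_t\delta_t^2<\infty$, where $\delta_t=b_{t+1}-b_t$.

The limit set of $(b_t)$ is therefore an interval $J$ of steady states. Suppose that it is not a point. On $J$ we have $f(b)=D(b)-b$, so $f$ has slope in $[0,r]$ there. While $b_{t-d},\dots,b_t$ lie in $J$,
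\[
|\delta_t|=|f(b_t)-f(b_{t-d})|\le dr\max_{1\le j\le d}|\delta_{t-j}|,\qquad dr<1 .
\]
Start at a late time when the path is near the midpoint of $J$ and its increments are small. From then on the increments decay geometrically, so the path stays in $J$ and converges. This is a contradiction.
\end{proof}

\section{Debt dynamics with $k=\kappa$}

At the threshold convergence can fail. With a constant interest rate, the rule $f(b)=\kappa b$ has the path $b_t=\cos\omega t$. Chaos is nevertheless impossible.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Inequality \eqref{pars} holds with $\varepsilon=0$, and $-Q\ge cs^2|x|^2$. Hence the sequence
\[
w=(z-1)(z^2-2z\cos\omega+1)\,b
\]
is square summable along every bounded path, and in particular $w_t\to0$.

Let $\Omega\subset I^{d+1}$ be compact and forward invariant. Since $w_t$ is a continuous function of the state, $w$ vanishes identically along the path of every recurrent point. So every invariant probability measure on $\Omega$ is carried by the closed invariant set $\Omega_0$ of states with $w\equiv0$.

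On $\Omega_0$ the paths have the form $b_t=a_0+a_1\cos\omega t+a_2\sin\omega t$, with coefficients depending continuously on the initial state. The iterates of $\Phi$ are thus equicontinuous on $\Omega_0$. By the variational principle, the entropy on $\Omega$ is zero.
\end{proof}

\section{Debt dynamics with $k>\kappa$}

This section needs neither (A) nor (B). It applies to every lag $d\ge1$ and every smooth yield schedule.

\begin{theorem}\label{univ}
Let $b^*$ be an interior point of $I$ with $R=D'(b^*)\in(0,1+1/d)$. Let $k>\kappa_d(R)$ and $\varepsilon>0$, and let $T:[0,1]\to[0,1]$ be smooth. Then there exist a smooth rule $f$ of gain at most $k$ with $\sup f-\inf f<\varepsilon$, an integer $N$, and a box $B=J\times[a,a+\delta]\subset\mathbb R^{d+1}$ with nonempty interior, such that $\Phi^N(B)\subset B$. Every path starting in $B$ stays within $\varepsilon$ of $b^*$ and satisfies
\[
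b_{mN}=a+\delta\,T^m(\xi)\quad(m\ge0),\qquad\text{where } b_0=a+\delta\xi .
\]
\end{theorem}

The idea is to find a long cycle that visits distinct debt levels. The rule can then be prescribed independently near each level, and used first to amplify deviations and then to fold them.

\begin{lemma}\label{cycle}
For arbitrarily large $N$ there is an $N$-periodic real sequence $x$ such that $x_0,\dots,x_{N-1}$ are distinct and all chords between the points $(x_t,(Lx)_t)$ have slopes in $(0,k)$.
\end{lemma}

\begin{proof}
Let $\theta=2\pi p/q$ with $p/q$ in lowest terms and $q\ge2$. Take $x_t=\cos(\theta t+\pi/(2q))$. The angle $\psi=\theta(t+t')/2+\pi/(2q)$ is an odd multiple of $\pi/(2q)$. So the $q$ values are distinct, and the chord between $t$ and $t'$ has slope
\[
\Re L(e^{\ii\theta})+\operatorname{Im}L(e^{\ii\theta})\cot\psi,\qquad|\cot\psi|<q .
\]
If $\omega/2\pi$ is irrational, use its continued fraction convergents. Then $|\theta-\omega|\le2\pi/q^2$, all slopes are $\kappa+O(1/q)$, and we are done.

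If $\omega=2\pi p/q$, take $\theta=\omega$. This gives a cycle $x$ of period $q>4$ with all slopes equal to $\kappa$, and we must lengthen it. For $\theta$ near $\omega$ and small $\eta$, put
\[
\vartheta_t=\theta t+\eta\cos\omega t,\qquad
\frac{\varrho_{t+1}}{\varrho_t}=\frac{R\sin(\vartheta_t-\vartheta_{t-d})}{\sin(\vartheta_{t+1}-\vartheta_{t-d})},\qquad w_t=\varrho_te^{\ii\vartheta_t},
\]
with $\varrho_0=1$. The ratio is chosen so that $(Rw_t-w_{t+1})/w_{t-d}$ is real. Thus $(Lw)_t=\gamma_tw_t$, where $\gamma_t$ is real, $q$-periodic and close to $\kappa$.

Let $\Psi(\theta,\eta)=\log\varrho_q$. We have $\Psi(\theta,0)=q\log(R\sin d\theta/\sin n\theta)$, which is negative for $\theta<\omega$. In the Taylor expansion of $\Psi(\omega,\eta)$ the linear terms cancel over a period. Using $\sum_{t=0}^{q-1}(\cos\omega t-\cos\omega(t-j))^2=2q\sin^2(j\omega/2)$, we obtain
\[
\Psi(\omega,\eta)=\frac{q\eta^2}4\Big(\frac1{\cos^2(n\omega/2)}-\frac1{\cos^2(d\omega/2)}\Big)+O(\eta^3).
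\]
So $\Psi(\omega,\eta_0)>0$ for a small fixed $\eta_0>0$. For large $M$ and $\theta=\omega-2\pi/(qM)$, the intermediate value theorem gives $\eta\in(0,\eta_0)$ with $\Psi(\theta,\eta)=0$. Then $w_{t+q}=e^{-2\pi\ii/M}w_t$.

For all but countably many $\chi$, the $qM$-periodic sequence $x'_t=\Re(e^{\ii\chi}w_t)$ takes $M$ distinct values on each residue class modulo $q$. Add a small multiple of $x'$ to $x$. Chords within a residue class then have slope $\gamma_t$, and chords between classes have slope close to $\kappa$. This proves the lemma with $N=qM$.
\end{proof}

\begin{lemma}\label{amp}
Let $v_t(c)$ solve $v_{t+1}=Rv_t-cv_{t-d}$ with $v_0=1$ and $v_{-1}=\dots=v_{-d}=0$. There is a compact interval $E\subset(\kappa,k)$ containing, for every large $N$, a number $c_N$ with $v_N(c_N)=0$. Moreover $|v_{N-n}(c_N)|\to\infty$.
\end{lemma}

\begin{proof}
By the result of \cite{K} quoted in Section 2 and continuity, the roots of $L(z)=\kappa$ lie in the closed unit disc. A root on the circle satisfies $|R-z|=\kappa$, so it is $e^{\pm\ii\omega}$.

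The root $e^{\ii\omega}$ is simple. It continues to a root $\zeta(c)$ of $L(z)=c$, with
\[
\frac{d\log\zeta}{dc}\Big|_{c=\kappa}=\frac1{d\kappa-e^{\ii n\omega}} .
\]
This number has positive real and imaginary parts. So on a short interval $E$ just above $\kappa$ we have $|\zeta|>1$, while $\arg\zeta$ increases strictly and lies in $(0,\pi/n)$. All roots other than $\zeta$ and $\bar\zeta$ stay inside the disc.

Integrating over a large circle, we get uniformly on $E$
\[
v_t=\frac1{2\pi\ii}\oint\frac{z^{t+d}\,dz}{c-L(z)}=2\Re(\Gamma\zeta^t)+o(1),\qquad\Gamma=-\frac{\zeta^d}{L'(\zeta)}\ne0 .
\]
For large $N$ the phase of $\Gamma\zeta^N$ changes by more than $2\pi$ across $E$. Hence $v_N$ has a zero $c_N\in E$. At that zero the cosine of the phase tends to $0$, and so
\[
|v_{N-n}|=2|\Gamma|\,|\zeta|^{N-n}\big(\sin(n\arg\zeta)+o(1)\big)\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
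Choose $N$ and $x$ from Lemma \ref{cycle}, and write $c=c_N$ and $v=v_{N-n}(c)$. By Lemma \ref{amp} we can take $N>n$ so large that
\begin{equation}\label{slope}
0<c-T'(\xi)/v<k\qquad(0\le\xi\le1).
\end{equation}
For small $\sigma>0$ define the $N$-periodic sequences
\[
a_t=b^*+\sigma x_t,\qquad e_t=D(a_{t+d})-a_{t+n}=D(b^*)-b^*+\sigma(Lx)_t+o(\sigma).
\]
All chords between the points $(a_t,e_t)$ have slopes in $(0,k)$.

For $\xi\in[0,1]$, put $y_0(\xi)=a_0+\delta\xi$ and
\[
y_{t+1}=\begin{cases}D(y_t)-e_{t-d},&0\le t<d,\\ D(y_t)-e_{t-d}-c(y_{t-d}-a_{t-d}),&d\le t\le N-2.\end{cases}
\]
Then $y_t=a_t+O(\delta)$, and $y_t'/\delta\to v_t(c)$ uniformly in $\xi$ as $\sigma,\delta\to0$. In particular $y_{N-n}$ is a diffeomorphism onto its image. For $t\ne N-n$, let $J_t$ be a closed interval of length $O(\delta)$ whose interior contains $y_t([0,1])$. Define
\begin{align*}
f(b)&=e_t+c(b-a_t)&&\text{on } J_t,\quad 0\le t<N-n,\\
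f(y_{N-n}(\xi))&=D(y_{N-1}(\xi))-a_0-\delta T(\xi)&&\text{for } 0\le\xi\le1,\\
f(b)&=e_t&&\text{on } J_t,\quad N-d\le t<N .
\end{align*}
Because $v_N(c)=0$, we have $Rv_{N-1}(c)=cv$. The slope of the middle piece is therefore $c-T'(\xi)/v+o(1)$, which lies in $(0,k)$ by \eqref{slope}.

Each piece lies within $O(\delta)$ of its point $(a_t,e_t)$. Fix $\sigma$ small and then take $\delta$ much smaller. The domains of the pieces are then disjoint, and the chords across the gaps have slopes in $(0,k)$. So $f$ extends to a smooth function with $0\le f'\le k$ that is constant on each side of an interval of length $O(\sigma)$.

Let $a=a_0$ and $J=J_{N-d}\times\dots\times J_{N-1}$. For an initial state in $B$, the values $b_{-d},\dots,b_{-1}$ lie on the flat pieces. By induction $b_t=y_t(\xi)$ for $0\le t<N$, and the middle piece gives $b_N=a+\delta T(\xi)$. The state at time $N$ is again in $B$.
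\end{proof}

Take $T(\xi)=4\xi(1-\xi)$. The entropy is then at least $(\log2)/N$. Since $T$ is conjugate to the tent map, Lebesgue almost every initial state in $B$ satisfies
\[
\lim_{m\to\infty}\frac1m\log\Big|\frac{\partial b_{mN}}{\partial b_0}\Big|=\log2 .
\]
The butterfly effect thus occurs on a set of positive measure. Theorem \ref{main}(iii) follows by choosing $b^*$ with $D'(b^*)$ close to $\sup_ID'$, since $\kappa_d$ is continuous.

Positive entropy does not depend on exact tuning of the rule. Take $T(\xi)=\sin^2(5\pi\xi/2)$, which maps each of $I_0=[\frac15,\frac25]$ and $I_1=[\frac35,\frac45]$ onto $[0,1]$. After any sufficiently small uniform continuous perturbation of $D$ and $f$, the map $\Phi^N$ still sends $B$ into $J\times\mathbb R$. It also sends the two end faces over each $I_j$ to opposite sides of $[\frac15,\frac45]$. So every curve in $B$ from $\xi=\frac15$ to $\xi=\frac45$ contains, over each $I_j$, a subcurve whose image is again such a curve. By induction and compactness every binary itinerary occurs, and the entropy remains at least $(\log2)/N$. In particular, convolving $f$ with a narrow Gaussian gives a chaotic rule of gain at most $k$ that is strictly increasing and real analytic.

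\section{Conclusions}

With an implementation lag, chaotic debt needs neither large budget swings nor a rule that ever responds in the wrong direction. Its possibility is decided by the maximal slope of the rule. For $R\ge1$ the critical slope lies between $1/d$ and $\pi/(2d+1)$, compared with about $2$ in the absence of a lag. Under (A) or (B), a government that keeps its marginal response below $\kappa_d(R)$ rules out all cycles and chaos, whatever the shape of its monotone rule. No larger bound gives this guarantee.

The results have three limits. They do not exclude explosive debt paths. The chaotic rules are specially constructed and their chaotic bands may be narrow, so we make no claim about a typical rule above the threshold. Finally, for a debt-dependent interest rate with $d\le2$, or with $D'<1$ somewhere, we have proved only that chaos is possible above $\kappa_d(R)$, and the exact threshold remains open.

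\end{document}
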